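\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teos}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\lrg}{\longrightarrow}

\begin{document}

\title{Logarithmic vanishing and $\Q$-smoothings of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for removing a point of type $A_{1,2}/4$ from a terminal Fano threefold by a global deformation. With no assumption on the Picard rank or on $|-K|$, we reduce the $\Q$-smoothing conjecture of Alt\i nok, Brown and Reid to two cases: three explicit baskets, and the presence of a certain base divisor which fails to have normal crossings along a curve. These two cases remain open.
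\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem of simplifying the singularities of a Fano threefold by deforming it.

A \emph{$\Q$-Fano threefold} is a complex projective threefold $X$ with terminal singularities and $-K_X$ ample. We assume neither that $X$ is $\Q$-factorial nor that it has Picard rank one. A \emph{$\Q$-smoothing} of $X$ is a deformation over a disc whose other fibres have only quotient singularities. Every terminal threefold germ has a $\Q$-smoothing \cite{Re}, and S.~Alt\i nok, G.~Brown and M.~Reid conjectured that the same holds for every $\Q$-Fano threefold (see \cite{ABR} and \cite{Sa1}).

The Gorenstein case was proved by Y.~Namikawa \cite{Na}, with Hodge theoretic methods going back to \cite{NS}. Further cases are due to T.~Minagawa \cite{Mi} and H.~Takagi \cite{Ta}. The closest results to ours are those of T.~Sano \cite{Sa1}, \cite{Sa2}. He proved that every $\Q$-Fano threefold deforms to one having only quotient singularities and points of type $A_{1,2}/4$, that is, points analytically isomorphic to
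$$
\{x_1x_2+y^2+z^3=0\}/\mu_4(1,1,3,2).
$$
He also showed that the coboundary map on which the method relies vanishes at such a point. Thus the conjecture is a question about this single singularity.

Let $p\in X$ be of type $A_{1,2}/4$. We call $p$ \emph{persistent} if every first order deformation of $X$ is trivial at $p$. Let $w$ be the order of vanishing at $p$ for the weights $(3,3,3,2)$, and put
$$
\Lambda_m=\{D\in|-mK_X|\ :\ w(D)>m\},\qquad m\geq1.
$$
If some $\Lambda_m$ is not empty, we denote by $\Phi_p$ the union of the prime divisors contained in all the members of all the $\Lambda_m$.

By duality, a persistent point gives a cohomology class of twisted $1$-forms on $X\setminus p$, which has weight $-1$ at $p$. The main observation is that a member of $\Lambda_m$ compensates for this negative weight, so that a vanishing theorem for $\Q$-divisors applies (Theorem~\ref{criterion}).

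\begin{teos}[A]
Let $p$ be a point of type $A_{1,2}/4$ on a $\Q$-Fano threefold. Suppose that some $\Lambda_m$ is not empty, and that $\Phi_p$ has normal crossings on a punctured neighbourhood of $p$. Then $p$ is not persistent.
\end{teos}

The second hypothesis holds, for instance, if $\Phi_p$ is normal at $p$ or does not contain $p$. No condition is imposed on the base curves of $\Lambda_m$.

Next, we show that the first hypothesis is automatic outside three baskets (Theorem~\ref{baskets}). Here we use the Riemann--Roch calculus of J.A.~Chen and M.~Chen \cite{CC}, whose list of numerical candidates with $h^0(-2K)=0$ contains these baskets. We obtain the following description of a possible counterexample (Theorem~\ref{main}).

\begin{teos}[B]
Let $X$ be a $\Q$-Fano threefold without a $\Q$-smoothing. Then one of the following holds.
\begin{enumerate}
\item The basket and the degree of $X$ are
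$$
\begin{array}{ll}
\{2\times(1,2),\ 3\times(2,5),\ (1,3),\ (1,4)\}, & (-K_X)^3=1/60;\\
\{5\times(1,2),\ 2\times(1,3),\ (2,7),\ (1,4)\}, & (-K_X)^3=1/84;\ \text{or}\\
\{5\times(1,2),\ (1,3),\ (3,10),\ (1,4)\}, & (-K_X)^3=1/60.
\end{array}
$$
\item Some small deformation of $X$ has a point $p$ of type $A_{1,2}/4$ such that $\Phi_p$ is defined and fails to have normal crossings along a curve through $p$.
\end{enumerate}
\end{teos}

We also prove that $X$ has a $\Q$-smoothing whenever $|-4K_X|$ is base point free (Corollary~\ref{free}).

We do not settle the conjecture: we can neither exclude the two cases of Theorem~B nor produce a counterexample in either of them.

\section{Notation}

We work over $\C$, in the analytic topology. For a $\Q$-Fano threefold $X$, we write $\Theta_X$ for the tangent sheaf, $\omega_X$ for the dualizing sheaf, and $P_m=h^0(X,-mK_X)$. We put
$$
\shR=\mathcal{H}om(\Theta_X,\omega_X)=(\Omega^1_X\otimes\omega_X)^{**}.
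$$
A pair $(b,r)$ of coprime integers, with $0<b\leq r/2$, stands for the quotient singularity $\frac1r(1,-1,b)$. If $V$ is a neighbourhood of a singular point, then $V^*$ is the complement of that point in $V$. We abbreviate ``simple normal crossing'' to snc.

\section{Background}

Let $X$ be a $\Q$-Fano threefold, with smooth locus $U$. The singularities of $X$ are isolated and Cohen--Macaulay. Hence the spaces of first order deformations of $X$ and of a singular germ $(X,x)$ are
$$
T^1_X=H^1(U,\Theta_U),\qquad T^1_x=H^2_x(\Theta_X)
$$
(see \cite{Sc} and \cite{Sa1}), and there is an exact sequence
\begin{equation}\label{locglob}
T^1_X\lrg\bigoplus_{x\in\operatorname{Sing}X}T^1_x\lrg H^2(X,\Theta_X).
\end{equation}

The index one cover of a terminal threefold germ is smooth or an isolated hypersurface singularity. The deformations of the germ are the quotients of the equivariant deformations of this cover. Small deformations of $X$ are $\Q$-Fano threefolds with the same basket and the same degree. For these facts we refer to \cite{Re} and \cite{Sa1}.

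\begin{teo}[T.~Sano]\label{sano}
The deformations of a $\Q$-Fano threefold are unobstructed. Moreover, it has arbitrarily small deformations with only quotient singularities and points of type $A_{1,2}/4$.
\end{teo}

\begin{proof}
See \cite{Sa1} for the first statement and \cite{Sa2} for the second.
\end{proof}

\begin{teo}[D.~Arapura, K.~Matsuki, D.~Patel, J.~W\l odarczyk]\label{vanishing}
Let $Y$ be a projective manifold, $E$ an snc divisor, and $A$ an ample $\Q$-divisor whose fractional part is supported on $E$. Then
$$
H^i\bigl(Y,\Omega^j_Y(\log E)(-\lceil A\rceil)\bigr)=0\qquad\text{for } i+j<\dim Y.
$$
\end{teo}

\begin{proof}
See \cite{AMPW}.
\end{proof}

\begin{teo}\label{RR}
Let $X$ be a $\Q$-Fano threefold with basket $\mathcal{B}$. For $m\geq1$,
$$
P_m-P_{m-1}=\frac{m^2}{2}(-K_X)^3+2-\sum_{(b,r)\in\mathcal{B}}\frac{\overline{mb}\,(r-\overline{mb})}{2r},
$$
where the bar denotes the residue modulo $r$. Moreover,
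$$
\sum_{(b,r)\in\mathcal{B}}\Bigl(r-\frac1r\Bigr)\leq24.
$$
\end{teo}

\begin{proof}
The formula is Reid's Riemann--Roch theorem \cite{Re}, combined with Kawamata--Viehweg vanishing. The inequality is equivalent to $-K_X\cdot c_2\geq0$, which is proved in \cite{KMMT}. See also \cite{CC}.
\end{proof}

\section{Cohomology classes at a point of type $A_{1,2}/4$}

Let $p\in X$ be of type $A_{1,2}/4$, let $V$ be a small Stein neighbourhood of $p$, and let $\hat V\to V$ be the index one cover. Thus $\hat V$ is a neighbourhood of the origin in the hypersurface
$$
f=x_1x_2+y^2+z^3=0.
$$
We also write $(u_1,\dots,u_4)=(x_1,x_2,y,z)$. We speak of \emph{weights} for the action of $\C^*$ given by $(w_1,\dots,w_4)=(3,3,3,2)$, and of \emph{characters}, in $\mathbb{Z}/4$, for the action of $\mu_4$ given by $(1,1,3,2)$. The equation $f$ has weight $6$ and character $2$. The generator
$$
\Omega=\operatorname{Res}\frac{du_1\wedge\dots\wedge du_4}{f}
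$$
of $\omega_{\hat V}$ has weight $5$ and character $1$.

A local section of $\shO_X(-mK_X)$ has the form $s\,\Omega^{-m}$, where $s$ is a function on $\hat V$ of character $m$. If $D$ is its divisor, then $w(D)=w(s)$ is the least weight of a non zero homogeneous component of $s$. Since $f$ is irreducible, $w$ is a valuation. The local ring of $\hat V$ at the origin is factorial, because the germ $y^2+z^3$ is irreducible.

The Jacobian algebra of $f$ has basis $1,z$. Therefore $T^1_p$ has dimension one, and the semi-universal deformation of $(X,p)$ is $\{f+tz=0\}/\mu_4$. For $t\neq0$ the cover is smooth, and the quotient has two singular points, of types $(1,4)$ and $(1,2)$. In particular, both pairs belong to the basket of $X$.

\begin{lem}\label{classes}
The space $H^1(V^*,\shR)$ is spanned by a class $\eta_0\otimes\Omega$, where $\eta_0\in H^1(\hat V^*,\Omega^1)$ has weight $-1$. Moreover, there is a class $\zeta\in H^1(\hat V^*,\Omega^2)$ of weight $1$ such that
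$$
\zeta\wedge\eta_0\neq0\quad\text{in } H^2(\hat V^*,\Omega^3).
$$
\end{lem}

\begin{proof}
On $\hat V^*$ we have the conormal sequence and its dual,
$$
0\to\shO\,df\to\shO^{\oplus4}\to\Omega^1\to0,\qquad
0\to\Theta\to\shO^{\oplus4}\to\shO\to0.
$$
Let $\delta$ and $\delta'$ be their connecting maps. Since $H^1(\hat V^*,\shO)=0$, the map $\delta$ identifies $H^1(\hat V^*,\Omega^1)$ with the annihilator of the Jacobian ideal in $H^2(\hat V^*,\shO)\,df$. By local duality, this annihilator has a basis dual to $\Omega,z\Omega$. Its two elements have weights $6-5=1$ and $6-7=-1$, and characters $1$ and $-1$. Let $\eta_0$ correspond to the second one. The sections of $\shR$ on $V^*$ correspond to the $1$-forms of character $-1$, and the first statement follows.

The class $\delta'(z)\in H^1(\hat V^*,\Theta)$ has weight $2-6=-4$. Its contraction $\zeta$ with $\Omega$ has weight $1$. Since the two sequences are dual, we have $\zeta\wedge\eta_0=\pm z\,(\delta(\eta_0)/df)\,\Omega$, and this is not zero by the choice of $\eta_0$.
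\end{proof}

Both classes are algebraic. We represent them by \v{C}ech cocycles $(\eta_{ij})$ and $(\zeta_{ij})$ for the covering $\{u_i\neq0\}$, consisting of algebraic forms which have the same weight and character as the class.

The functions $u_i^{12/w_i}$ are invariant and generate an ideal $\ia\subset\shO_X$ cosupported at $p$. We use the same letter for the ideal that they generate on $\hat V$.

\begin{oss}\label{order}
Let $g$ be a holomorphic map from a polydisc to $\hat V$. Suppose that $g^{-1}\ia$ is generated by $\rho^{12}$, where $\rho$ is a monomial in the coordinates. Then $g^*u_l=\rho^{w_l}u_l'$, with $u_l'$ holomorphic. Suppose also that $u_i'$ and $u_j'$ are units. An algebraic form $\alpha$ of weight $k$ on $\{f=0,\ u_iu_j\neq0\}$ is a homogeneous polynomial in $u_i^{-1}$, $u_j^{-1}$, the $u_l$ and the $du_l$. Since
$$
g^*du_l=\rho^{w_l}\Bigl(du_l'+w_lu_l'\frac{d\rho}{\rho}\Bigr),
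$$
the form $g^*\alpha$ is the product of $\rho^k$ and a form with logarithmic poles along $\{\rho=0\}$.
\end{oss}

\begin{dhef}
An \emph{adapted resolution} is a projective resolution $\pi:Y\to X$, together with an snc divisor $E$ containing the exceptional locus, such that $\ia\shO_Y$ is invertible. We define the effective $\Q$-divisor $W$ on $Y$ by $\ia\shO_Y=\shO_Y(-12W)$.
\end{dhef}

For every $D\in|-mK_X|$ we have $\pi^*D\geq w(D)W$. The nefness of $-\pi^*K_X-W$ does not depend on the adapted resolution.

\begin{lem}\label{survives}
For every adapted resolution, the image of $\eta_0\otimes\Omega$ in
$$
H^1\bigl(\pi^{-1}(V^*),\ \Omega^1_Y(\log E)\otimes\pi^*\omega_X\bigr)
$$
is not zero.
\end{lem}

\begin{proof}
Let $\tau:Z=\pi^{-1}(V^*)\times_{V^*}\hat V^*\to\hat V^*$ be the projection, and let $C=\sum C_i$ be the preimage of $E$ in $Z$. It is enough to prove that $\tau^*\eta_0\neq0$ in $H^1(Z,\Omega^1_Z(\log C))$. Since $Z$ is a threefold, there is an exact sequence
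\begin{equation}\label{restriction}
0\lrg\Omega^2_Z(\log C)(-C)\lrg\Omega^2_Z\lrg\bigoplus_i\Omega^2_{C_i}\lrg0.
\end{equation}
We claim that $\tau^*\zeta$ restricts to zero on each $C_i$.

If $\dim\tau(C_i)\leq1$, then every $2$-form on $\hat V^*$ pulls back to zero on $C_i$. Otherwise, the closure of $\tau(C_i)$ is a Stein surface $D_i\subset\hat V$. We extend $C_i\to D_i\setminus0$ to a resolution $S\to D_i$ on which $\ia$ becomes invertible, with snc zero set. Cover $S$ by the open sets on which $u_l^{12/w_l}$ generates $\ia\shO_S$. After a local ramified covering, Remark~\ref{order} applies to the cocycle representing $\zeta$, with $k=1$. It shows that the forms of this cocycle pull back to logarithmic $2$-forms which vanish along every curve over the origin. So they are holomorphic. Hence $\tau^*\zeta|_{C_i}$ extends to a class in $H^1(S,\Omega^2_S)$, and this group is zero by Grauert--Riemenschneider vanishing. The claim follows.

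By (\ref{restriction}), $\tau^*\zeta$ lifts to $H^1(Z,\Omega^2_Z(\log C)(-C))$. The product of a lifting with the class $\tau^*\eta_0\in H^1(Z,\Omega^1_Z(\log C))$ is
$$
\tau^*(\zeta\wedge\eta_0)\in H^2(Z,\Omega^3_Z)=H^2(\hat V^*,\Omega^3),
$$
which is not zero by Lemma~\ref{classes}.
\end{proof}

\section{Persistent points and logarithmic forms}

We keep the notation of the previous section. Recall that $p$ is persistent if $T^1_X\to T^1_p$ is the zero map.

\begin{lem}\label{duality}
If $p$ is persistent, then $\eta_0\otimes\Omega$ is the restriction of a class $\eta\in H^1(X\setminus p,\shR)$.
\end{lem}

\begin{proof}
The projection $\bigoplus_xT^1_x\to T^1_p\cong\C$ vanishes on the image of $T^1_X$. By (\ref{locglob}), it is induced by a linear form on $H^2(X,\Theta_X)$, that is, by an element $e\in\operatorname{Ext}^1(\Theta_X,\omega_X)$. By the compatibility of local and global duality, the germ of $e$ in $\mathcal{E}xt^1(\Theta_X,\omega_X)_x=(T^1_x)^*$ is non zero exactly when $x=p$. Hence the restriction of $e$ to $X\setminus p$ comes from a class $\eta\in H^1(X\setminus p,\shR)$.

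If $\eta$ vanished on $V^*$, then the extension $e$ would split on $V^*$. It would then split on $V$, because its terms are reflexive. Thus $\eta|_{V^*}\neq0$, and we conclude by Lemma~\ref{classes}, after rescaling $\eta$.
\end{proof}

\subsection{Extension to a resolution}

Let $(Y,E)$ be an adapted resolution and $B$ an effective $\Q$-divisor supported on $E$. We put $Y^\circ=Y\setminus\pi^{-1}(p)$ and
$$
\shF(E,B)=\Omega^1_Y(\log E)\bigl(\lfloor\pi^*K_X+B\rfloor\bigr).
$$

This sheaf has the following local description. Near a point $q\in Y$, let $\kappa$ be the covering obtained by extracting $N$-th roots of the local equations of the components of $E$, with $N$ sufficiently divisible. Then $\pi\circ\kappa$ lifts to the index one cover of $(X,\pi(q))$. Let $\Omega'$ be a generator of the dualizing sheaf of that cover. A section of $\Omega^1_Y\otimes\pi^*\omega_X$, defined outside $E$, pulls back to $\beta\otimes\Omega'$ for some $1$-form $\beta$. The sheaf of logarithmic forms is preserved by $\kappa^*$. Therefore the section belongs to $\shF(E,B)$ if and only if the coefficients of $\beta$ in a logarithmic frame have poles bounded by $\kappa^*B$.

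On an isolated hypersurface singularity of dimension three, the sheaf of K\"ahler differentials has depth at least two, so it is reflexive. Thus, for a local section of $\shR$, the form $\beta$ is holomorphic. It follows that
$$
\shR\subset\pi_*\shF(E,B).
$$

\begin{lem}\label{dies}
Suppose that $p$ is persistent, that $B\geq W$, and that $A=-\pi^*K_X-B$ is ample. Then the class $\eta$ of Lemma~\ref{duality} maps to zero in $H^1(Y^\circ,\shF(E,B))$.
\end{lem}

\begin{proof}
Let $Y_i\subset\pi^{-1}(V)$ be the open set on which $u_i^{12/w_i}$ generates $\ia\shO_Y$. These sets cover $\pi^{-1}(V)$, and over $V^*$ they induce the covering $\{u_i\neq0\}$. Near a point of $Y_i\cap Y_j$ lying over $p$, we apply Remark~\ref{order} with $\rho$ an equation of $\kappa^*W$. It shows that $\eta_{ij}$ pulls back to $\rho^{-1}$ times a logarithmic form. Since $B\geq W$, the cocycle $(\eta_{ij}\otimes\Omega)$ extends to a cocycle of $\shF(E,B)$ on $\pi^{-1}(V)$.

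By the Mayer--Vietoris sequence for $Y=Y^\circ\cup\pi^{-1}(V)$, the image of $\eta$ is the restriction of a class in $H^1(Y,\shF(E,B))$. Now $\shF(E,B)=\Omega^1_Y(\log E)(-\lceil A\rceil)$, so this group vanishes by Theorem~\ref{vanishing}.
\end{proof}

\subsection{The criterion}

\begin{teo}\label{criterion}
Suppose that some $\Lambda_m$ is not empty and that one of the following conditions holds:
\begin{itemize}
\item[i)] $\Phi_p$ has normal crossings on a punctured neighbourhood of $p$;
\item[ii)] $-\pi^*K_X-W$ is nef.
\end{itemize}
Then $p$ is not persistent.
\end{teo}

\begin{proof}
Suppose that $p$ is persistent, and let $\eta$ be as in Lemma~\ref{duality}.

\smallskip
i) Since $n\Lambda_m\subset\Lambda_{nm}$, we can choose $m$ such that $\Lambda_m\neq\emptyset$ and its fixed part has support $\Phi_p$. Let $k>m$ be the minimum of $w$ on $\Lambda_m$. We shrink $V$ so that $\Phi_p$ has normal crossings on $V^*$, and all its components meeting $V$ contain $p$.

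By blowing up ideals cosupported in codimension at least two, we find an adapted resolution $(Y,E_0)$ with the following properties. The divisor $E_0$ is the union of the exceptional locus and of the strict transform of $\Phi_p$. There is an effective exceptional divisor $F$ such that $-F$ is $\pi$-ample. Finally, a general member $D\in\Lambda_m$ satisfies
$$
\pi^*D=M+G,
$$
where $G$ is a fixed effective $\Q$-divisor supported on $E_0$, and $M$ is a general member of a base point free system (possibly $M=0$). Then $E=E_0+M$ is snc and $G\geq kW$. For a small rational number $\varepsilon>0$, put
$$
B_0=\frac1kG+\varepsilon F,\qquad B=B_0+\frac1kM.
$$
We have $B\geq W$, and
$$
A=-\pi^*K_X-B\equiv-\Bigl(1-\frac mk\Bigr)\pi^*K_X-\varepsilon F
$$
is ample. By Lemma~\ref{dies}, $\eta$ maps to zero in $H^1(Y^\circ,\shF(E,B))$.

First, we remove the pole along $M$. Since $k\geq2$, there is a residue sequence
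$$
0\lrg\shF(E_0,B_0)\lrg\shF(E,B)\lrg\shO_M(\lfloor-A\rfloor)\lrg0.
$$
No component of $M$ is exceptional. Let $\gamma$ be the intersection of one of them with the preimage of a general hyperplane section of $X$. Then $\gamma$ is a complete irreducible curve in $Y^\circ$, not contained in $E_0$. The fractional part of $-A$ is the sum of the nef divisor $\frac1kM$ and of an effective divisor supported on $E_0$. Therefore
$$
\lfloor-A\rfloor\cdot\gamma\leq-A\cdot\gamma<0.
$$
These curves cover a dense subset of $M$, so $\shO_M(\lfloor-A\rfloor)$ has no non zero section on $M\cap Y^\circ$. It follows that $\eta$ already maps to zero in $H^1(Y^\circ,\shF(E_0,B_0))$. By the Leray spectral sequence, it maps to zero in $H^1(X\setminus p,\pi_*\shF(E_0,B_0))$.

Next, we bound the poles along $\Phi_p$. Let $a$ be the multiplicity in $D$ of a component of $\Phi_p$ through $p$. By factoriality, the equation of $D$ on $\hat V$ is divisible by $h^a$, where $h$ vanishes at the origin. Hence $k=w(D)\geq2a$, and the coefficient $a/k$ of this component in $B_0$ is less than $1$. Thus on $V^*$ we have
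$$
\pi_*\shF(E_0,B_0)\subset\Omega^1_X(\log\Phi_p)\otimes\omega_X;
$$
indeed, this holds in codimension one, and the right hand side is locally free. So $\eta_0\otimes\Omega$ maps to zero in $H^1(V^*,\Omega^1_X(\log\Phi_p)\otimes\omega_X)$. Logarithmic forms along a normal crossing divisor pull back to logarithmic forms, and we get a contradiction with Lemma~\ref{survives}.

\smallskip
ii) Since $\Lambda_m\neq\emptyset$, the divisor $-\pi^*K_X-cW$ is $\Q$-linearly equivalent to an effective one for some $c>1$. Hence the nef divisor $-\pi^*K_X-W$ is big. By Kodaira's lemma \cite[Proposition~2.61]{KM}, on a suitable adapted resolution $(Y,E)$ there is an effective divisor $G$, supported on $E$, such that $-\pi^*K_X-W-\varepsilon G$ is ample for every small rational $\varepsilon>0$. Put $B=W+\varepsilon G$. If $\varepsilon$ is small, then over $V^*$ we have
$$
\shF(E,B)=\Omega^1_Y(\log E)\otimes\pi^*\omega_X.
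$$
Thus Lemma~\ref{dies} contradicts Lemma~\ref{survives}.
\end{proof}

\section{Baskets and $\Q$-smoothings}

\begin{lem}\label{count}
If all the $\Lambda_m$ are empty, then
$$
P_1=0,\qquad P_2\leq1,\qquad P_3\leq1,\qquad P_4\leq2,\qquad(-K_X)^3\leq\frac1{36}.
$$
\end{lem}

\begin{proof}
Let $R=\C[x_1,x_2,y,z]/(f)$. By hypothesis, truncation embeds $H^0(X,-mK_X)$ in the part of $R$ of character $m$ and weight at most $m$. This part is zero for $m=1$. For $m=2,3,4$, it has bases $\{z\}$, $\{y\}$ and $\{1,z^2\}$, respectively.

The Hilbert series of $R$ is $(1-t^6)/\bigl((1-t^3)^3(1-t^2)\bigr)$. So the part of weight at most $m$ has dimension $m^3/54+O(m^2)$. Since $\mu_4$ acts faithfully on the domain $R$, each character accounts asymptotically for one quarter of it. Comparing with $P_m=(-K_X)^3m^3/6+O(m^2)$, we obtain the last inequality.
\end{proof}

\begin{teo}\label{baskets}
If all the $\Lambda_m$ are empty, then the basket and the degree of $X$ are among those listed in Theorem~B.
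\end{teo}

\begin{proof}
We use the decomposition of baskets of \cite{CC}. Each $(b,r)\in\mathcal{B}$ with $b>1$ can be written uniquely as
$$
(b,r)=u(1,n)+v(1,n+1),\qquad u,v\geq1,\quad n\geq2.
$$
We call such a pair \emph{mixed of level $n$}, and we define its \emph{gain} as
$$
\frac un+\frac v{n+1}-\frac{b^2}r=\frac{uv}{n(n+1)r}.
$$
Let $\nu_n$ be the number of pairs $(1,n)$ present after decomposing all the mixed pairs. Put $\nu_+=\sum_{n\geq4}\nu_n$, $\sigma=\sum b=\sum\nu_n$ and $\sigma'=\sum b^2/r$. For $m\leq4$, the formula of Theorem~\ref{RR} reads
$$
P_m-P_{m-1}=\frac{m^2}2\bigl((-K_X)^3+\sigma'\bigr)+2-\frac m2\sigma-\sum_{(b,r)\in\mathcal{B}}\max(mb-r,0).
$$
For $m=1,2,3,4$, the last sum equals $0$, $0$, $\nu_2$ and $2\nu_2+\nu_3$, respectively. Since $P_0=1$ and $P_1=0$, we find $\sigma=10+P_2$ and
$$
\nu_2=5+4P_2-P_3,\qquad \nu_3=4-2P_2+3P_3-P_4,\qquad \nu_+=1-P_2-2P_3+P_4.
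$$
Moreover, if $g$ is the sum of the gains, then
$$
(-K_X)^3=\sigma-6-\sum_n\frac{\nu_n}n+g.
$$
The basket contains $(1,2)$ and $(1,4)$, so $\nu_+\geq1$. Lemma~\ref{count} leaves six possibilities.
$$
\begin{array}{c|c|c|c}
 & (P_2,P_3,P_4) & (\nu_2,\nu_3,\nu_+) & (-K_X)^3-g\\ \hline
\text{a} & (0,0,2) & (5,2,3) & \geq1/12\\
\text{b} & (0,1,2) & (4,5,1) & 1/12\\
\text{c} & (1,0,1) & (9,1,1) & -1/12\\
\text{d} & (1,0,2) & (9,0,2) & 1/4-1/n\\
\text{e} & (0,0,1) & (5,3,2) & 1/4-1/n\\
\text{f} & (0,0,0) & (5,4,1) & -1/12
\end{array}
$$
In cases d and e, the two pairs counted by $\nu_+$ are $(1,4)$ and $(1,n)$, with $n\geq4$. Recall that $0<(-K_X)^3\leq1/36$. This excludes a and b.

In case c there is at most one mixed pair, of gain $u/(6(2u+3))<1/12$. So the degree is negative. In case d there is no mixed pair, so the degree is $0$ or at least $1/20$. Both cases are impossible.

In case e we must have $n=4$, and the degree equals $g$. A mixed pair of level $2$ has gain at least $1/30$, so it cannot occur. Hence there is exactly one mixed pair, namely $u(1,3)+(1,4)$ with $1\leq u\leq3$. Since $\sum r=27$, Theorem~\ref{RR} gives $\sum1/r\geq3$. For $u=3$ this sum is $5/2+1/4+1/13<3$. The values $u=1$ and $u=2$ give the second and the third basket, with degrees $1/84$ and $1/60$.

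In case f we have $\sum r=26$, so $\sum1/r\geq2$. Remove one pair $(1,2)$ and one pair $(1,4)$ from $\mathcal{B}$. The remaining pairs decompose into four copies of $(1,2)$ and four copies of $(1,3)$, and satisfy $\sum1/r\geq5/4$. Suppose that $l$ of them are mixed, and that these use $\alpha$ copies of $(1,2)$ and $\beta$ copies of $(1,3)$ in total. Then $1\leq l\leq\min(\alpha,\beta)$ and
\begin{equation}\label{last}
\frac{4-\alpha}2+\frac{4-\beta}3+\frac l5\geq\frac54.
\end{equation}
The function $uv/(2u+3v)$ is concave and homogeneous of degree one. Therefore
$$
\frac1{12}<g\leq\frac{\alpha\beta}{6(2\alpha+3\beta)},
$$
that is, $3/\alpha+2/\beta<2$. So $(\alpha,\beta)$ is one of $(3,3)$, $(3,4)$, $(4,2)$, $(4,3)$, $(4,4)$. Among these, (\ref{last}) holds only for $\alpha=\beta=l=3$. This is the first basket, and the degree is $-1/12+3/30=1/60$.
\end{proof}

\begin{lem}\label{reduction}
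If a $\Q$-Fano threefold $X$ has no $\Q$-smoothing, then it has arbitrarily small deformations with a persistent point of type $A_{1,2}/4$.
\end{lem}

\begin{proof}
Let $\mathcal{X}\to S$ be the Kuranishi family of $X$. By Theorem~\ref{sano} and openness of versality, we can assume that $S$ is a small ball and that the family is versal at every point.

Near each singular point of $X$, the family is the quotient of a deformation of the index one cover. A singular point of a fibre of the latter deformation is an isolated threefold hypersurface singularity, so its link is simply connected. Hence its image is not a quotient singularity. Thus the set $\Sigma\subset S$ of the fibres with a non quotient singularity is a finite union of discriminants, and it is closed and analytic. If $\Sigma\neq S$, then a general disc through the origin gives a $\Q$-smoothing. So $\Sigma=S$.

By Theorem~\ref{sano}, some fibres have only quotient singularities and points of type $A_{1,2}/4$. Among them, choose $X'$ with the least number of points of the second kind, and let $p$ be one of these points. Suppose that $p$ is not persistent. By unobstructedness, $X'$ has a deformation over a disc which is non trivial at $p$ to first order. On the nearby fibres, $p$ is replaced by quotient singularities. The quotient singularities of $X'$ are rigid \cite{Sc}, and every other point of type $A_{1,2}/4$ either stays of this type or splits into quotient singularities. By versality these fibres occur in $\mathcal{X}$, contrary to the choice of $X'$.
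\end{proof}

\begin{teo}\label{main}
A $\Q$-Fano threefold without a $\Q$-smoothing satisfies condition (1) or condition (2) of Theorem~B.
\end{teo}

\begin{proof}
Let $X'$ and $p$ be given by Lemma~\ref{reduction}. If all the systems $\Lambda_m$ on $X'$ are empty, then (1) follows from Theorem~\ref{baskets}, because $X$ and $X'$ have the same basket and degree. Otherwise, by Theorem~\ref{criterion}, the points at which $\Phi_p$ does not have normal crossings accumulate at $p$. They form a constructible set of dimension at most one, and (2) follows.
\end{proof}

\begin{cor}\label{free}
Let $X$ be a $\Q$-Fano threefold such that $-4K_X$ is Cartier and base point free. Then $X$ has a $\Q$-smoothing.
\end{cor}

\begin{proof}
Since $H^1(X,-4K_X)=0$, the hypothesis is preserved by small deformations. By Lemma~\ref{reduction}, it is enough to show that no point $p\in X$ of type $A_{1,2}/4$ is persistent. All the indices in the basket divide $4$, so some $\Lambda_m$ is not empty by Theorem~\ref{baskets}.

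The system $|-4K_X|$ defines a finite morphism. Hence its members through $p$ have a finite base locus. Each of them has $w\geq4$, because every non constant invariant monomial has weight at least $4$. Therefore $-\pi^*K_X-W$ has non negative degree on every curve that is not contracted by $\pi$. The same holds on the contracted curves, since $\ia\shO_Y$ is relatively generated. Thus condition ii) of Theorem~\ref{criterion} is satisfied.
\end{proof}

\end{document}
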